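\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coll}{Coll}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cat}{{}^\frown}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Weak covering below a strongly compact cardinal]{Weak covering over HOD can fail everywhere below a strongly compact cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from GCH and a supercompact cardinal $\kappa$, we build a generic extension in which $\kappa$ is strongly compact and $\kappa^{+n}$-supercompact for all $n<\omega$, while $(\alpha^+)^{\HOD}<\alpha^+$ for every uncountable limit cardinal $\alpha\le\kappa$. Consequently it is consistent that HOD computes the successor of a singular cardinal correctly if and only if that cardinal is above the least strongly compact cardinal. Under the HOD Hypothesis, $\kappa$ cannot in addition be $\kappa^{+\omega}$-supercompact, and the successors in question cannot all be inaccessible in HOD.
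\end{abstract}

\maketitle

\section{Introduction}

A covering lemma says that some definable inner model $M$ is close to $V$. The most widely used measure of closeness is \emph{weak covering}, which holds at a singular cardinal $\alpha$ if $(\alpha^+)^M=\alpha^+$. If weak covering fails at $\alpha$ over HOD, then it fails there over every inner model with an ordinal definable well-ordering. Cummings, Friedman and Golshani \cite{cfg} produced a measurable cardinal $\kappa$ such that $(\alpha^+)^{\HOD}<\alpha^+$ for all infinite cardinals $\alpha<\kappa$, and asked whether such a $\kappa$ can be supercompact.

Later work has widened the gap between HOD and $V$. Gitik and Merimovich \cite{gm} made every uncountable regular cardinal measurable in HOD. Blue, Larson and Sargsyan \cite{bls} made every such cardinal $\omega$-strongly measurable in HOD, in a model with no Woodin cardinals.

Very large cardinals work in the opposite direction. Improving a theorem of Woodin \cite{woodin}, Goldberg \cite{goldberg} showed that if $\kappa$ is strongly compact and Woodin's HOD Hypothesis holds, then weak covering over HOD holds at every singular cardinal above $\kappa$. If $\kappa$ is supercompact this reflects, and weak covering holds at unboundedly many singular cardinals below $\kappa$; this was observed by Woodin and by Poveda (see \cite{gop,jkp}). So a positive answer to the question from \cite{cfg} would refute the supercompact form of the HOD Conjecture.

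There remains the problem, raised in \cite{gop}, of how badly weak covering can fail below a \emph{strongly compact} cardinal. The closest earlier result is due to Goldberg and Poveda \cite{gop}, building on \cite{cfg}: consistently with the HOD Hypothesis, a supercompact cardinal can carry a club of HOD-regular cardinals whose successors HOD computes incorrectly. Jakob, Kaplan and Poveda \cite{jkp} obtained a club of HOD-regular cardinals below a HOD-supercompact cardinal. In both models weak covering necessarily holds unboundedly often below the large cardinal.

We show that below a strongly compact cardinal weak covering need not hold anywhere. In the model of Theorem \ref{main}, $\kappa$ is strongly compact and every singular cardinal $\alpha$ satisfies
\[
(\alpha^+)^{\HOD}=\alpha^+\iff\alpha>\kappa .
\]
Moreover $\kappa$ is $\kappa^{+n}$-supercompact for every $n<\omega$. Theorem \ref{optimal} shows that under the HOD Hypothesis this degree of supercompactness cannot be raised, and that the Gitik--Merimovich configuration cannot occur below a strongly compact cardinal. Theorem \ref{allcards} answers the question from \cite{cfg} positively when ``supercompact'' is weakened to ``$\kappa^{+n}$-supercompact for all $n$''. We do not settle the HOD Conjecture. Also, our strongly compact model deals with limit cardinals $\alpha$ only; this covers every instance of weak covering, but not successor cardinals $\alpha$.

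The obstacle to preserving strong compactness is the following. To get rid of unwanted singular cardinals one must collapse between successive points of a Radin club. If $j$ is a highly closed embedding, then the image of the forcing under $j$ collapses a long interval of true cardinals just above $\kappa$, and no generic filter for that collapse is available. We get around this by attaching, to certain points $\nu$ of the club, a Radin forcing of their own which collapses a long interval above $\nu$. We then use an embedding $j=j_1\circ j_0$, where $j_0$ is a small ultrapower and $j_1$ is highly closed with critical point $\nu=j_0(\kappa)$, and we make $\nu$ one of these special points. The Levy collapse between $\kappa$ and $\nu$ is small enough that we can build a generic filter for it. The long interval above $\nu$ is collapsed by a forcing of Prikry type, for which we need no generic filter at all. The idea of composing two embeddings and reading off an ultrafilter from direct extensions goes back to Magidor \cite{magidor}.

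We write $f[A]$ for the pointwise image of $A$, $s\cat t$ for concatenation, and $S^\delta_\omega$ for $\{\xi<\delta:\cf(\xi)=\omega\}$. A poset is $\mu$-closed if decreasing sequences of length less than $\mu$ have lower bounds. For an ultrafilter $U$, ``$\forall^U z$'' means ``for $U$-almost all $z$''. If $j$ is an elementary embedding and $z\in j(T)$, the ultrafilter \emph{derived from $z$} is $\{Z\subseteq T:z\in j(Z)\}$.

\section{Preliminaries on strong compactness and HOD}\label{prelim}

In this section we find out what a strongly compact cardinal does reflect. This marks the limits of the main theorem, and explains the shape of the forcing. The HOD Hypothesis asserts that a proper class of regular cardinals are not $\omega$-strongly measurable in HOD. We use it only through the following result.

\begin{fact}[Goldberg {\cite[Section 2.2]{goldberg}}]\label{dichotomy}
Let $\kappa$ be strongly compact. If the HOD Hypothesis fails, then all sufficiently large regular cardinals are measurable in $\HOD$. If it holds, then:
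\begin{enumerate}
\item $(\lambda^+)^{\HOD}=\lambda^+$ for every singular cardinal $\lambda>\kappa$.
\item For every regular $\rho>\kappa$ there is an ordinal definable partition $\langle S^\rho_\xi:\xi<\rho\rangle$ of the ordinals of countable cofinality below $\rho$ into stationary sets.
\end{enumerate}
\end{fact}

Throughout this section $\kappa$ is strongly compact and the HOD Hypothesis holds. We write $\vec S^\rho$ for the least partition as in (2), in the canonical well-ordering of the ordinal definable sets. Let $\lambda=\kappa^{+\omega}$ and $\delta=\lambda^+$. The next lemma is Solovay's argument, in the form used in \cite{goldberg}.

\begin{lemma}\label{covers}
Let $j:V\to M$ have critical point $\kappa$, let $\rho>\kappa$ be regular, let $\rho^*=\sup j[\rho]$, and let
\[
\sigma_\rho=\{\xi<j(\rho): M\models\text{$j(\vec S^\rho)_\xi\cap\rho^*$ is stationary in $\rho^*$}\}.
\]
Then $j[\rho]\subseteq\sigma_\rho\in\HOD^M$ and $|\sigma_\rho|^M\le\cf^M(\rho^*)$. If $j[\rho]\in M$ then $\sigma_\rho=j[\rho]$.
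\end{lemma}

\begin{proof}
Clearly $\sigma_\rho\in\HOD^M$. Since $j$ is continuous at points of cofinality $\omega$, the preimage of a club in $\rho^*$ is $\omega$-closed and unbounded in $\rho$. It therefore meets every piece of $\vec S^\rho$, and so $j[\rho]\subseteq\sigma_\rho$. The sets $j(\vec S^\rho)_\xi$ for $\xi\in\sigma_\rho$ are disjoint and all meet a fixed club in $M$ of order type $\cf^M(\rho^*)$, which gives the bound on the size. If $j[\rho]\in M$ then each of these sets meets $j[\rho]$, and so its index is in $j[\rho]$.
\end{proof}

We first localise the observation of Woodin and Poveda.

\begin{lemma}\label{limit1}
If $\kappa$ is $\kappa^{+\omega}$-supercompact, then $(\nu^+)^{\HOD}=\nu^+$ for unboundedly many singular cardinals $\nu<\kappa$.
\end{lemma}

\begin{proof}
As $\lambda^{<\kappa}\ge\delta$, there is a $\delta$-supercompactness embedding $j:V\to M$ with critical point $\kappa$. By Lemma \ref{covers}, $j\restriction\delta\in\HOD^M$. Every ordinal in $[\lambda,\delta)$ is the length of a well-ordering $r\in\HOD$ of $\lambda$, and $r$ can be computed from $j(r)$ and $j\restriction\lambda$, so $r\in\HOD^M$. Thus $\HOD^M$ computes the successor of $\lambda$ correctly. Since $\kappa<\lambda<j(\kappa)$, the lemma follows by elementarity.
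\end{proof}

Without normality we get a weaker conclusion.

\begin{lemma}\label{limit2}
There are unboundedly many singular cardinals $\nu<\kappa$ such that $\nu^+$ is not a strong limit cardinal in $\HOD$.
\end{lemma}

\begin{proof}
Let $j:V\to M$ be the ultrapower by a fine $\kappa$-complete ultrafilter on $P_\kappa\delta$. Let $\lambda_n=\kappa^{+n+1}$ and $\nu_n=\cf^M(\lambda_n^*)<j(\kappa)$. The set $\sigma_{\lambda_{n+1}}\cap\lambda_n^*$ is cofinal in $\lambda_n^*$, so $\nu_n\le\nu_{n+1}$. The inequality is strict because $\cf^V(\nu_n)=\lambda_n$. As $M$ is closed under $\omega$-sequences, $\nu=\sup_n\nu_n$ is a singular cardinal of $M$ with $\kappa<\nu<j(\kappa)$. It suffices to show that $(\nu^+)^M$ is not a strong limit cardinal in $\HOD^M$.

For $\beta<\delta$ with $\omega<\cf(\beta)<\kappa$, let $a_\beta$ be the set of $\xi<\lambda$ such that the $\xi$-th piece of $\vec S^\delta$ is stationary in $\beta$. For other $\beta<\delta$ let $a_\beta=\emptyset$. The sequence $\vec a$ is ordinal definable and $|a_\beta|<\kappa$. Since $j[\lambda]\subseteq j(\vec a)_{\delta^*}$, every countable subset of $\lambda$ is contained in some $a_\beta$. Let $\chi_\beta(n)=\sup(a_\beta\cap\lambda_n)$. Then:
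\begin{itemize}
\item[$(*)$] for every $h\in\prod_n\lambda_n^*$ there is $\beta<\delta$ with $h(n)<j(\chi_\beta)(n)$ for all $n$.
\end{itemize}
Any $\lambda$ many functions in $\prod_n\lambda_n$ have an upper bound modulo finite in that product. Hence $\langle\lambda_n^*:n<\omega\rangle$ is an upper bound modulo finite for $\langle j(\vec\chi)_\beta:\beta<\delta^*\rangle$, and by $(*)$ it is a least upper bound. So its equivalence class modulo finite is ordinal definable in $M$. The set
\[
\tau=\bigcup_{m<\omega}\ \bigcap_{n\ge m}\sigma_{\lambda_n}
\]
can be defined from this class, so $\tau\in\HOD^M$. By Lemma \ref{covers}, $j[\lambda]\subseteq\tau$ and $|\tau|^M\le\nu$.

Let $T=\{j(\vec a)_\beta\cap\tau:\beta<\delta^*\}$, a set of subsets of $\tau$ lying in $\HOD^M$. We finish by showing that $|T|^M>\nu$. If not, write $T$ in $M$ as an increasing union of sets $T_n$ with $|T_n|^M<\nu_n$. Let $h(n)$ be the supremum of those ordinals $\sup(t\cap\lambda_n^*)$, for $t\in T_n$, which are less than $\lambda_n^*$. Then $h(n)<\lambda_n^*$, so we may choose $\beta$ as in $(*)$. The set $t=j(a_\beta)=j[a_\beta]$ is a subset of $\tau$, so it belongs to some $T_n$. But $h(n)<j(\chi_\beta)(n)=\sup(t\cap\lambda_n^*)<\lambda_n^*$, a contradiction.
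\end{proof}

In this proof we could define only the tail of the sequence $\langle\sigma_{\lambda_n}:n<\omega\rangle$. This leaves room for it to behave like a diagonal supercompact Prikry sequence in the sense of Gitik and Sharon \cite{gs}, collapsing infinitely many cardinals of $\HOD^M$ to $\nu$. Our forcing will supply such sequences, of every length.

\section{Diagonal Radin forcing with collapses}\label{forcing}

We assume GCH in Sections \ref{forcing} and \ref{preserving}. The forcing descends from the supercompact Radin forcing of Foreman and Woodin \cite{fw} which was used in \cite{cfg}, and from its diagonal version due to Ben-Neria, Lambie-Hanson and Unger \cite{blu}. Controlling the interleaved collapses by means of the embedding is an idea from \cite{fw} and Cummings \cite{cummings}. We add the \emph{free nodes} defined below. Since our measures are not normal enough for the usual diagonal intersections, we use open sets of stems in place of measure one sets, and we give full proofs.

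\subsection{Measure sequences}

A \emph{measure sequence} $u$ consists of an inaccessible cardinal $\kappa_u$, an ordinal $\lh(u)$ which may be $0$, and for each $\beta<\lh(u)$ a regular cardinal $\lambda^u_\beta>\kappa_u$ and an ultrafilter $u(\beta)$. We let
\[
\lambda_u=\sup(\{\kappa_u\}\cup\{\lambda^u_\beta:\beta<\lh(u)\}).
\]
The next two definitions are a simultaneous recursion on $\kappa_u$.

\begin{definition}\label{node}
A \emph{node} is a tuple $w=(x_w,v_w,\mu_w,\epsilon_w)=(x,v,\mu,\epsilon)$ such that:
\begin{enumerate}
\item $v$ is a good measure sequence, $\mu=\lambda_v^{+n}$ for some $n$ with $2\le n<\omega$, and $v\in V_\mu$.
\item $x$ is a set of ordinals, the \emph{tag} of $w$, and $|x|<\mu$.
\item $\epsilon\in\{0,1\}$, and if $\epsilon=1$ then $\kappa_v\subseteq x$ and $\ot(x)\ge\lambda_v$.
\end{enumerate}
The node is \emph{free} if $\epsilon=0$ and \emph{linked} if $\epsilon=1$. We write $\kappa_w=\kappa_v$. For inaccessible $\nu$ and regular $\lambda>\nu$ let
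\begin{align*}
S(\nu,\lambda)&=\{w:\text{$w$ is a node, $\mu_w<\nu$ and $x_w\subseteq\lambda$}\},\\
T(\nu,\lambda)&=\{(w,d):w\in S(\nu,\lambda),\ d\in\Coll(\mu_w,{<}\nu)\}.
\end{align*}
Finally let $S_u=\bigcup_{\beta<\lh(u)}S(\kappa_u,\lambda^u_\beta)$.
\end{definition}

By GCH, $|T(\nu,\lambda)|\le\lambda$ and $|S_u|\le\lambda_u$.

Each node $w$ has a type changing map $e_w$, with domain $\lambda_{v_w}$. If $w$ is linked then $e_w(\xi)$ is the $\xi$-th element of $x_w$, and if $w$ is free then $e_w(\xi)=\xi$. In both cases $e_w$ is the identity on $\kappa_w$. We apply $e_w$ to a node in $S_{v_w}$ by applying it pointwise to the tag. We apply it to a pair or a finite sequence by applying it to each node and leaving collapse conditions alone. If $w\in S_u$ and $w'\in S_{v_w}$, then $e_w(w')\in S_u$ and
\begin{equation}\label{compose}
e_{e_w(w')}=e_w\circ e_{w'}.
\end{equation}
For linked $w'$ this holds because $e_w$ is order preserving, and for free $w'$ it holds because $\lambda_{v_{w'}}<\kappa_w$.

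\begin{definition}\label{good}
A measure sequence $u$ is \emph{good} if the following hold for every $\beta<\lh(u)$. Here $\nu=\kappa_u$, and ``almost all'' refers to $u(\beta)$.
\begin{enumerate}
\item[(G1)] $u(\beta)$ is a $\nu$-complete ultrafilter on $T(\nu,\lambda^u_\beta)$.
\item[(G2)] If $\xi<\lambda^u_\beta$ and $\eta<\nu$, then $\xi\in x_w$ and $\eta<\kappa_w$ for almost all $(w,d)$.
\item[(G3)] If $f(w,d)\in V_{\kappa_w}$ for almost all $(w,d)$, then $f$ is constant on a set in $u(\beta)$.
\item[(G4)] If $D_w$ is dense open in $\Coll(\mu_w,{<}\nu)$ for each $w\in S(\nu,\lambda^u_\beta)$, then $d\in D_w$ for almost all $(w,d)$.
\item[(G5)] Suppose that $\alpha<\beta$, $X\subseteq T(\nu,\lambda^u_\alpha)\times T(\nu,\lambda^u_\beta)$, and $\forall^{u(\alpha)}y\ \forall^{u(\beta)}z\ (y,z)\in X$. Then for almost all $z=(w,d)$, the node $w$ is linked and there is $\bar\alpha<\lh(v_w)$ such that $\forall^{v_w(\bar\alpha)}\bar y\ (e_w(\bar y),z)\in X$.
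\end{enumerate}
\end{definition}

\begin{lemma}\label{step}
Let $j:V\to M$ witness that $\kappa$ is $\theta$-supercompact, and let $\lambda$ be regular with $\kappa<\lambda<\theta$. Let $w=(j[\lambda],v,\mu,\epsilon)$ be a node with $\kappa_v=\kappa$, $v\in H_{\theta^+}$ and $\lambda^+<\mu\le\theta^+$. Then there is $d$ such that $(w,d)\in j(T(\kappa,\lambda))$ and the ultrafilter $U$ derived from $(w,d)$ satisfies {\rm (G1)--(G4)}. If $w$ is linked, then appending $\lambda$ and $U$ to $v$ gives a good measure sequence.
\end{lemma}

\begin{proof}
All objects mentioned in the definition of goodness for $v$ lie in $H_{\theta^+}\subseteq M$, so $v$ is good in $M$. Also $\mu\le\theta^+<j(\kappa)$, so $w\in j(S(\kappa,\lambda))$. There are $\lambda^+\le\theta$ families $\vec D$ as in (G4). The collection of all the sets $j(\vec D)_w$ is therefore in $M$ and has size less than $\mu$, so we may choose $d$ in its intersection. This gives (G4). Conditions (G1)--(G3) hold because $x_w=j[\lambda]$ and $\kappa_w$ is the critical point of $j$.

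Suppose that $w$ is linked. Then $e_w(y)=j(y)$ for all $y\in T(\kappa,\lambda^v_\alpha)$ and $\alpha<\lh(v)$. So ``$\forall^Uz\ (y,z)\in X$'' is equivalent to ``$(e_w(y),(w,d))\in j(X)$''. It follows that in $M$ the pair $(w,d)$ satisfies the conclusion of (G5) for $j(X)$, with $\bar\alpha=\alpha$.
\end{proof}

We now choose the sequence that we will force with. Part (2) below is a form of Mitchell's weak repeat point property \cite{mitchell}. Part (1) is what gives strong compactness.

\begin{lemma}\label{getu}
Let $\kappa$ be supercompact. For $2\le n<\omega$ let $i_n:V\to N_n$ be the ultrapower by a normal fine measure on $P_\kappa(\kappa^{+n})$. There is a good measure sequence $u$ with $\kappa_u=\kappa$, $0<\lh(u)<\kappa^{+3}$ and $\lambda^u_\beta=\kappa^+$ for all $\beta$, such that:
\begin{enumerate}
\item For every $\gamma$ there are $\theta$, an ultrapower map $i$ by a normal fine measure on $P_\kappa\theta$, and $(w,d)\in i(T(\kappa,\kappa^+))$, such that $\kappa_w=\kappa$, $\gamma<\mu_w\le\theta$, and $u(0)$ is derived from $(w,d)$.
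\item For every $n\ge2$ there is $d_n$ such that the pair
\[
z_n=((i_n[\kappa^+],u,\kappa^{+n+1},1),d_n)
\]
belongs to $i_n(Z)$ whenever $Z\in\bigcap_{\beta<\lh(u)}u(\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given an ordinal $\ell$, let $\theta=\kappa^{+\ell+3}$ and let $i$ be the ultrapower map by a normal fine measure on $P_\kappa\theta$. Build a good sequence $v$ of length $\ell$ with $\lambda^v_\beta=\kappa^{+\beta+1}$, by applying Lemma \ref{step} at stage $\beta$ to the linked node
\[
(i[\kappa^{+\beta+1}],\ v\restriction\beta,\ \kappa^{+\beta+3},\ 1).
\]
This is a node because $\lambda_{v\restriction\beta}=\kappa^{+\beta}$. Then apply Lemma \ref{step} to the free node $(i[\kappa^+],v,\theta,0)$, obtaining an ultrafilter $U_\ell$ on $T(\kappa,\kappa^+)$. A single ultrafilter is equal to $U_\ell$ for a proper class of $\ell$. We let it be $u(0)$, which secures (1).

Suppose that $u\restriction\beta$ has been defined and is good, where $0<\beta<\kappa^{+3}$. For each $n\ge2$, Lemma \ref{step} applied to $i_n$ and the node $(i_n[\kappa^+],u\restriction\beta,\kappa^{+n+1},1)$ gives an ultrafilter $U_{\beta,n}$. If some $U_{\beta,n}$ omits some set $Z_\beta\in\bigcap_{\alpha<\beta}u(\alpha)$, let $u(\beta)=U_{\beta,n}$. Otherwise stop. The sets $Z_\beta$ are distinct and $T(\kappa,\kappa^+)$ has only $\kappa^{++}$ subsets. So we stop before stage $\kappa^{+3}$, and then (2) holds.
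\end{proof}

\subsection{Stems and conditions}

Let $u$ be any good measure sequence and let $\mu<\kappa_u$ be regular and uncountable.

\begin{definition}
A \emph{$(u,\mu)$-stem} is a sequence
\[
s=\langle c_0,w_1,c_1,\dots,w_n,c_n\rangle
\]
where $w_1,\dots,w_n\in S_u$, and for all $i\le n$ we have $\mu_i<\kappa_{i+1}$ and $c_i\in\Coll(\mu_i,{<}\kappa_{i+1})$. Here $v_i,\kappa_i,\mu_i,e_i$ stand for $v_{w_i},\kappa_{w_i},\mu_{w_i},e_{w_i}$ when $1\le i\le n$, and we set $\mu_0=\mu$, $v_{n+1}=u$, $\kappa_{n+1}=\kappa_u$, $e_{n+1}=\mathrm{id}$.
\end{definition}

We keep this notation whenever a stem $s$ is under discussion.

\begin{definition}
Let $s$ be a $(u,\mu)$-stem.
\begin{enumerate}
\item A \emph{strengthening} of $s$ is a stem with the same nodes, in which each $c_i$ is replaced by some $c_i'\le c_i$.
\item Let $i\le n$ and $z=(w,d)$, where $w\in S_{v_{i+1}}$ and $d\in\Coll(\mu_w,{<}\kappa_{i+1})$. If $\mu_i<\kappa_w$ and $c_i\in V_{\kappa_w}$, the \emph{insertion} $s[i,z]$ is the stem obtained by replacing $\langle c_i\rangle$ with $\langle c_i,e_{i+1}(w),d\rangle$.
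\item $\Ext(s)$ is the set of stems obtained by replacing each $\langle c_i\rangle$ with $e_{i+1}(t_i)$, where $t_i$ is a $(v_{i+1},\mu_i)$-stem whose first entry extends $c_i$.
\item A set $Q$ of stems is \emph{open} if for every $s\in Q$, all strengthenings of $s$ are in $Q$, and for all $i\le n$ and $\beta<\lh(v_{i+1})$ we have $\forall^{v_{i+1}(\beta)}z\ \ s[i,z]\in Q$.
\end{enumerate}
\end{definition}

By (G2), $s[i,z]$ is defined for almost all $z$. By \eqref{compose}, $\Ext(t)\subseteq\Ext(s)$ whenever $t\in\Ext(s)$, and so $\Ext(s)$ is open. All the measures involved are $\mu^+$-complete, so the intersection of at most $\mu$ open sets is open.

\begin{definition}
A condition in $\R(u,\mu)$ is a pair $(s,Q)$ where $s$ is a $(u,\mu)$-stem, $Q$ is open, and $s\in Q\subseteq\Ext(s)$. We let $(t,Q')\le(s,Q)$ if $Q'\subseteq Q$. If in addition $t$ is a strengthening of $s$, then $(t,Q')$ is a \emph{direct extension} of $(s,Q)$. We write $\R(u,\mu)\downarrow s$ for the set of conditions below $(s,\Ext(s))$.
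\end{definition}

If $Q$ is open and $t\in Q$, then $(t,Q\cap\Ext(t))$ is a condition. Conditions with a common stem have a common extension with that stem, and the direct extension ordering is $\mu$-closed. There are at most $\lambda_u$ stems, so $\R(u,\mu)$ is $\lambda_u^+$-c.c.\ and has size at most $\lambda_u^+$.

\begin{lemma}\label{factor}
Let $s$ be a $(u,\mu)$-stem, and identify each $t\in\Ext(s)$ with the corresponding tuple $(t_0,\dots,t_n)$.
\begin{enumerate}
\item A set $Q\subseteq\Ext(s)$ is open if and only if every section of $Q$ obtained by fixing all but one coordinate is open.
\item The map $\langle(t_i,Q_i):i\le n\rangle\mapsto((t_0,\dots,t_n),\prod_iQ_i)$ is an isomorphism from
\[
\prod_{i\le n}\R(v_{i+1},\mu_i)\downarrow\langle c_i\rangle
\]
onto a dense subset of $\R(u,\mu)\downarrow s$. In fact every $(t,Q)\in\R(u,\mu)\downarrow s$ has an extension in the range with the same stem and with $Q_0=\{t_0':(t_0',t_1,\dots,t_n)\in Q\}$.
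\end{enumerate}
\end{lemma}

\begin{proof}
The maps $e_{i+1}$ are injective, so $t$ determines the tuple. By \eqref{compose}, inserting $z$ into $t$ amounts to inserting $z$ into one of the $t_i$, and the same measure sequence governs both insertions. This gives (1), and shows that products of open sets are open.

Given $(t,Q)$, define $Q_i$ by recursion as the set of $t_i'$ such that $(t_0',\dots,t_i',t_{i+1},\dots,t_n)\in Q$ for all $(t_0',\dots,t_{i-1}')\in\prod_{k<i}Q_k$. Then $t_i\in Q_i$. The set $Q_0$ is open by (1). For $i>0$, $Q_i$ is an intersection of at most $\lambda_{v_i}<\mu_i$ open sets of $(v_{i+1},\mu_i)$-stems, so it is open too. Finally $\prod_iQ_i\subseteq Q$.
\end{proof}

For $i>0$ the product of the first $i$ factors has size at most $\lambda_{v_i}^+$, which is less than $\mu_i$.

\subsection{The Prikry lemma}

For an open set $Q$, let $Q^+$ consist of the stems in $Q$, together with the stems $s$ such that $\forall^{v_{i+1}(\beta)}z\ s[i,z]\in Q$ holds for \emph{some} $i\le n$ and $\beta<\lh(v_{i+1})$.

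\begin{lemma}\label{diamond}
If $Q$ is open then $Q^+$ is open.
\end{lemma}

\begin{proof}
It is enough to consider $s\in Q^+\setminus Q$. Let $i$ and $\beta$ be witnesses for $s$, and let $U=v_{i+1}(\beta)$. They are also witnesses for any strengthening of $s$. Given $i'$ and $\beta'$, let $U'=v_{i'+1}(\beta')$. We must show that $\forall^{U'}z'\ s[i',z']\in Q^+$.

Suppose that $i'\ne i$. Since $Q$ is open, for $U$-almost all $z$, for $U'$-almost all $z'$, the stem obtained by making both insertions is in $Q$. One of $U$ and $U'$ lives on a set smaller than the completeness of the other, so the two quantifiers commute. This gives the conclusion.

Suppose that $i'=i$. If $\beta'=\beta$ there is nothing to prove. For the other two cases, note that if $z=(w,d)$ with $w$ linked, then by \eqref{compose}
\begin{equation}\label{swap}
s[i,z][i,\bar y]=s[i,e_w(\bar y)][i+1,z].
\end{equation}

If $\beta<\beta'$, then $\forall^Uz\ \forall^{U'}z'\ s[i,z][i+1,z']\in Q$ because $Q$ is open. By (G5) and \eqref{swap}, for $U'$-almost all $z'=(w',d')$ there is a measure on $v_{w'}$ for which almost all $\bar y$ satisfy $s[i,z'][i,\bar y]\in Q$. So $s[i,z']\in Q^+$.

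If $\beta'<\beta$, it suffices to show that $\forall^{U'}z'\ \forall^Uz\ s[i,z'][i+1,z]\in Q$. If this fails, apply (G5) to the complementary set of pairs. We find that for $U$-almost all $z=(w,d)$ there is a measure on $v_w$ for which almost all $\bar y$ satisfy $s[i,z][i,\bar y]\notin Q$. This is impossible, since $Q$ is open and $s[i,z]\in Q$ for $U$-almost all $z$.
\end{proof}

Next we deal with the collapsing parts. For $k\le n$ write $s=s^{<k}\cat s^{\ge k}$, where $s^{\ge k}=\langle c_k,w_{k+1},\dots,c_n\rangle$. Let $\Ext(s^{<k})$ be the set of sequences obtained from $s^{<k}$ by replacing $c_0,\dots,c_{k-1}$ as in the definition of $\Ext(s)$. For $k=0$ this set is $\{\emptyset\}$, and for $k>0$ it has size at most $\lambda_{v_k}<\mu_k$.

\begin{definition}
Let $P$ be open. A stem $s$ is \emph{$P$-reduced at $k$} if for all $r\in\Ext(s^{<k})$, whenever $r\cat b\in P$ for some strengthening $b$ of $s^{\ge k}$, then $r\cat s^{\ge k}\in P$. It is \emph{$P$-reduced} if this holds for all $k\le n$.
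\end{definition}

\begin{lemma}\label{reduced}
Let $P$ be open with $P^+=P$. Then every stem has a $P$-reduced strengthening, and the set of $P$-reduced stems is open.
\end{lemma}

\begin{proof}
Being $P$-reduced at $k$ is preserved under strengthening. The strengthenings of $s^{\ge k}$ form a $\mu_k$-closed poset, so we can make $s$ reduced at $k$ by treating the members of $\Ext(s^{<k})$ one at a time. Doing this for each $k$ proves the first assertion.

Now let $s$ be $P$-reduced, let $i\le n$, and let $U=v_{i+1}(\beta)$. Write $s=s^{<i}\cat\langle c_i\rangle\cat b$, where $b$ is empty if $i=n$. We show that $t=s[i,z]$ is $P$-reduced at every $k$, for $U$-almost all $z=(w,d)$.

\emph{Case 1: $k>i+1$.} Here $t^{\ge k}=s^{\ge k-1}$ and $\Ext(t^{<k})\subseteq\Ext(s^{<k-1})$, so $t$ inherits the property from $s$.

\emph{Case 2: $k=i+1$.} The set $E_w=\Ext(t^{<k})$ depends only on $w$ and has size less than $\mu_w$. Let $D_w$ be the set of $d$ such that for all $r\in E_w$, if $r\cat\langle d'\rangle\cat b\in P$ for some $d'\le d$, then $r\cat\langle d\rangle\cat b\in P$. This set is dense open, so by (G4) we have $d\in D_w$ for almost all $(w,d)$. For such a pair, suppose that $r\in E_w$ and $r\cat\langle d'\rangle\cat b'\in P$, where $d'\le d$ and $b'$ strengthens $b$. If $i<n$ we may replace $b'$ by $b$, because $s$ is reduced at $i+1$. We may then replace $d'$ by $d$.

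\emph{Case 3: $k\le i$.} By the completeness of $U$ it is enough to treat a single $r\in\Ext(s^{<k})$. Let $m=\langle c_k,\dots,c_i\rangle$, so that $s=s^{<k}\cat m\cat b$. Let $Y$ be the set of $z=(w,d)$ such that
\[
r\cat m_z\cat\langle e_{i+1}(w),d\rangle\cat b\in P
\]
for some strengthening $m_z$ of $m$. By Case 2, for almost all $z\notin Y$ no strengthening of $t^{\ge k}$ combines with $r$ to give a stem in $P$. So we may assume that $Y\in U$. The collapse conditions in $m_z$ lie in $V_{\kappa_w}$, so by (G3) $m_z$ has a constant value $m'$ on a set in $U$. Then $r\cat m'\cat b\in P^+=P$. Since $s$ is reduced at $k$ we get $r\cat m\cat b\in P$. Since $P$ is open, $r\cat t^{\ge k}\in P$ for almost all $z$.
\end{proof}

\begin{lemma}\label{prikry}
For every sentence $\phi$ of the forcing language, every condition in $\R(u,\mu)$ has a direct extension deciding $\phi$.
\end{lemma}

\begin{proof}
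Let $P_\phi$ be the set of stems of conditions which force $\phi$. It is open, and we claim that $P_\phi^+=P_\phi$. Let $s\in P_\phi^+$. By Lemma \ref{diamond}, $p=(s,P_\phi^+\cap\Ext(s))$ is a condition. If $(t,Q)\le p$ then $t\in P_\phi^+$, so $Q$ meets $P_\phi$, and hence $(t,Q)$ has an extension forcing $\phi$. Thus $p\Vdash\phi$ and $s\in P_\phi$. The same applies to $P_{\neg\phi}$.

Let $B$ be the set of stems which are reduced for both $P_\phi$ and $P_{\neg\phi}$, but belong to neither. Then $B$ is open. Indeed, strengthenings and almost all insertions of a member of $B$ are reduced by Lemma \ref{reduced}. The strengthenings stay outside $P_\phi\cup P_{\neg\phi}$ by reducedness at $0$, and almost all insertions stay outside by the claim. It follows that $B$ is empty, since for $t\in B$ no extension of $(t,B\cap\Ext(t))$ could decide $\phi$.

Given $(s,Q)$, choose a strengthening $t$ of $s$ which is reduced for both sets. As $t\notin B$, some condition $(t,Q')$ decides $\phi$. Then $(t,Q\cap Q')$ is as required.
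\end{proof}

\begin{corollary}\label{reduce}
Let $\mathbb L$ be a poset and $\eta$ an ordinal with $|\mathbb L|,\eta<\mu$. Let $\mathcal T$ be a set of fewer than $\mu$ many $\mathbb L\times\R(u,\mu)$-names for ordinals less than $\eta$. Every $q\in\R(u,\mu)$ has a direct extension $q^*$ such that for each $\tau\in\mathcal T$, the set of $l$ for which $(l,q^*)$ decides $\tau$ is dense in $\mathbb L$.
\end{corollary}

\begin{proof}
By Lemma \ref{prikry} and closure, choose $q^*$ deciding each of the sentences ``there is $r\in\dot G$ with $(l,r)\Vdash\tau=\xi$'', for $l\in\mathbb L$, $\tau\in\mathcal T$ and $\xi<\eta$. Given $l_0$ and $\tau$, find $(l,r)\le(l_0,q^*)$ forcing $\tau=\xi$ for some $\xi$. Then $q^*$ decides the corresponding sentence positively, and so $(l,q^*)\Vdash\tau=\xi$.
\end{proof}

We say that $q^*$ \emph{reduces} the names in $\mathcal T$ to $\mathbb L$-names.

\subsection{Cardinals in the extension}

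For the rest of this section let $\lh(u)>0$, and let $G$ be $\R(u,\omega_1)$-generic. A node \emph{appears in $G$} if it is an entry in the stem of a condition in $G$. Distinct nodes $w$ appearing in $G$ have distinct values of $\kappa_w$. Let $C$ be the set of these values.

\begin{lemma}\label{cardinals}
Let $\alpha\le\kappa_u$ be an uncountable limit cardinal of $V[G]$. Then $\alpha\in C\cup\{\kappa_u\}$, and $(\alpha^+)^V<(\alpha^+)^{V[G]}$.
\end{lemma}

\begin{proof}
We make three observations.

\begin{enumerate}
\item If $w$ appears in $G$ and $\lh(v_w)>0$, then $C$ is cofinal in $\kappa_w$ and $|\lambda_{v_w}|=|\kappa_w|$ in $V[G]$. To see this, let $\xi<\lambda_{v_w}$ and $\eta<\kappa_w$. By (G2) and density, some node $w'$ appears in $G$ with $\eta<\kappa_{w'}<\kappa_w$ and $e_w(\xi)\in x_{w'}$. So the range of $e_w$ is covered by at most $\kappa_w$ many sets, each of size less than $\kappa_w$. In the same way $C$ is cofinal in $\kappa_u$, and $|\lambda_u|=|\kappa_u|$ in $V[G]$.

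\item $C$ is closed below $\kappa_u$. For suppose that $s$ is a stem and $\kappa_i<\gamma<\kappa_{i+1}$, where $\kappa_0=0$. By (G2), the set of $t\in\Ext(s)$ having no node $w$ with $\kappa_i<\kappa_w\le\gamma$ is open. So every condition with stem $s$ has an extension forcing that $\gamma$ is not a limit point of $C$.

\item If $w$ and $w'$ are consecutive nodes appearing in $G$, then $V[G]$ has only finitely many cardinals between $\kappa_w$ and $\kappa_{w'}$. Indeed $\lh(v_{w'})=0$ by (1), so the corresponding factor in Lemma \ref{factor} is a cone in $\Coll(\mu_w,{<}\kappa_{w'})$. Hence no cardinal survives in $(\mu_w,\kappa_{w'})$. By (1) none survives in $(\kappa_w,\lambda_{v_w}]$, and $\mu_w$ is a finite successor of $\lambda_{v_w}$. Likewise there are only finitely many infinite cardinals below $\min(C)$.
\end{enumerate}

If $\alpha<\kappa_u$, then by (2) and (3) $\alpha$ is a limit point of $C$, and $\alpha=\kappa_w$ for some $w$ appearing in $G$. As nodes were added cofinally below $\kappa_w$, we have $\lh(v_w)>0$ and so $\lambda_{v_w}\ge(\alpha^+)^V$. In this case, and also when $\alpha=\kappa_u$, (1) shows that $(\alpha^+)^V$ is collapsed.
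\end{proof}

\subsection{Homogeneity}

As in \cite{cfg}, the point is that the collapse of $(\alpha^+)^V$ is carried by the tags, and the theory of the extension does not depend on any one tag. We will not need a projected forcing. The \emph{shape} of a stem is the sequence obtained by deleting the tags from its nodes.

\begin{lemma}\label{homog}
If the stems of $p$ and $p'$ have the same shape, then there are no formula $\phi$ of set theory and ordinals $\vec\gamma$ such that $p\Vdash\phi(\vec\gamma)$ and $p'\Vdash\neg\phi(\vec\gamma)$.
\end{lemma}

\begin{proof}
Let the stems be $s$ and $s'$. Lemma \ref{factor} identifies $\Ext(s)$ and $\Ext(s')$ with the same set of tuples, and by part (1) of that lemma the open sets correspond. This gives an isomorphism $\pi$ from $\R(u,\omega_1)\downarrow s$ to $\R(u,\omega_1)\downarrow s'$ such that $\pi(p)$ has stem $s'$. Corresponding generic filters generate the same model, so if $p\Vdash\phi(\vec\gamma)$ then $\pi(p)\Vdash\phi(\vec\gamma)$. But $\pi(p)$ is compatible with $p'$.
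\end{proof}

\begin{corollary}\label{hod}
If $\alpha\in C\cup\{\kappa_u\}$, then $(\alpha^+)^V$ is a cardinal in $\HOD^{V[G]}$.
\end{corollary}

\begin{proof}
Let $\delta=(\alpha^+)^V$. Suppose that $p\in G$ forces some formula $\phi(\xi,\zeta)$ with ordinal parameters to define a surjection $f:\eta\to\delta$, where $\eta<\delta$.

First let $\alpha\in C$. We may assume that $\alpha=\kappa_i$ in the stem of $p$. Factor the forcing as in Lemma \ref{factor}, and let $\mathbb L$ be the product of the first $i$ factors. Since $\delta<\mu_i$, we may apply Corollary \ref{reduce} to each of the remaining factors, from the top down. This gives $(l_0,q)\le p$ such that $q$ reduces the names for all the values $f(\xi)$ to $\mathbb L$-names. For $\xi<\eta$ let
\[
A_\xi=\{\zeta:(l,q)\Vdash\phi(\xi,\zeta)\text{ for some }l\le l_0\}.
\]
As $l$ varies, the shape of the stem of $(l,q)$ varies only in its part below the node $w_i$, and that part is an element of $V_\alpha$. By Lemma \ref{homog} each shape contributes at most one element to $A_\xi$, so $|A_\xi|\le\alpha$. Thus $(l_0,q)$ forces that the range of $f$ is contained in $\bigcup_{\xi<\eta}A_\xi$, which is bounded in $\delta$. This is a contradiction.

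If $\alpha=\kappa_u$ then there are only $\alpha$ shapes in all, and the same argument works without factoring.
\end{proof}

\section{Preserving large cardinals}\label{preserving}

Let $\kappa$ be supercompact and let $u$, $i_n$, $N_n$, $z_n$ and $d_n$ be as in Lemma \ref{getu}. Let $\R=\R(u,\omega_1)$ and let $G$ be $\R$-generic over $V$. The poset $\R$ is $\kappa^{++}$-c.c., has size at most $\kappa^{++}$, and is computed correctly in each $N_n$.

In $N_n$ the poset $\Coll(\kappa^{+n+1},{<}i_n(\kappa))$ has $i_n(\kappa)$ maximal antichains. In $V$ it is $\kappa^{+n+1}$-closed, and $|i_n(\kappa)|=\kappa^{+n+1}$. So we may fix a filter $K_n\in V$ which is generic for it over $N_n$, with $d_n\in K_n$.

Both ultrafilters will be obtained in the following way. Let $j:V\to M$ have critical point $\kappa$, and let $j[\gamma]\subseteq\sigma\in j(P_\kappa\gamma)$. Suppose that $\mathcal H\in V[G]$ is a directed subset of $j(\R)$, and that each $j(p)$ for $p\in G$ has an extension in $\mathcal H$. Then
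\[
U(\mathcal H,\sigma)=\{\dot X^G\subseteq(P_\kappa\gamma)^V:\text{some member of $\mathcal H$ forces }\sigma\in j(\dot X)\}
\]
is a proper fine filter in $V[G]$. Membership does not depend on the choice of name, because if $p\in G$ forces $\dot X\subseteq\dot Y$ then a member of $\mathcal H$ forces $j(\dot X)\subseteq j(\dot Y)$. If $\dot f$ names a function on $(P_\kappa\gamma)^V$ and a member of $\mathcal H$ forces $j(\dot f)(\sigma)=j(\xi)$, then $\dot f^G$ takes the value $\xi$ on a set in $U(\mathcal H,\sigma)$.

\begin{lemma}\label{sc}
In $V[G]$, $\kappa$ is $\kappa^{+n}$-supercompact for every $n<\omega$.
\end{lemma}

\begin{proof}
Fix $n\ge2$, and let $j=i_n$, $\gamma=(\kappa^{+n})^V$ and $\sigma=j[\gamma]$. We apply Lemma \ref{factor} in $N_n$ to the stem $\langle\emptyset\rangle\cat z_n$. It identifies a dense part of $j(\R)$ below this stem with $\R\times\mathbb B$, where
\[
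\mathbb B=\R(j(u),\kappa^{+n+1})\downarrow\langle d_n\rangle .
\]
The type changing map of the node in $z_n$ is $j\restriction\kappa^+$, and it sends each stem $t$ of $\R$ to $j(t)$. Let $\mathcal H$ be the set of pairs $(p,q)$ such that $p\in G$ and the stem of $q\in\mathbb B$ is $\langle d\rangle$ for some $d\in K_n$. This set is directed.

Let $p=(s,Q)\in G$. For each $t\in Q$ the set $\{z:t\cat z\in Q\}$ belongs to every $u(\beta)$. So by Lemma \ref{getu}(2),
\begin{equation}\label{repeat}
i_n(t)\cat z_n\in i_n(Q)\qquad\text{for all }t\in Q.
\end{equation}
By the last part of Lemma \ref{factor} there is $q$ with stem $\langle d_n\rangle$ such that $(p,q)\le j(p)$. So $U=U(\mathcal H,\sigma)$ is a fine filter.

Let $\dot f$ name a function with $f(x)\in x$ for all non-empty $x\in(P_\kappa\gamma)^V$. Let $\tau$ name the ordinal $\xi<\gamma$ such that $j(\dot f)(\sigma)$ is the $\xi$-th element of $\sigma$. By Corollary \ref{reduce}, the set of $d$ such that some condition with stem $\langle d\rangle$ reduces $\tau$ to an $\R$-name is dense below $d_n$. This set is in $N_n$, so it meets $K_n$. Since $G$ is generic, some member of $\mathcal H$ decides $\tau$. Hence $\dot f^G$ is constant on a set in $U$.

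For $\eta<\kappa$ we have $\{x:\eta\subseteq x\}\in U$, so every function into $\eta$ is constant on a set in $U$. Thus $U$ is a normal fine ultrafilter, closed under intersections of any length less than $\kappa$. As it concentrates on sets $x$ with $x\cap\kappa\in\kappa$, this also shows that $\kappa$ is regular in $V[G]$. So $\kappa$ is $\gamma$-supercompact there. Cardinals from $(\kappa^{++})^V$ onwards are preserved, and the lemma follows.
\end{proof}

\begin{lemma}\label{strc}
In $V[G]$, $\kappa$ is strongly compact.
\end{lemma}

\begin{proof}
Fix a regular $\gamma\ge\kappa^{++}$ in $V$. Let $\mathcal N$ be a set of $\gamma^+$ many $\R$-names, each forced to be a function from $(P_\kappa\gamma)^V$ into a specific ordinal less than $\kappa$, such that every function of this kind in $V[G]$ has a name in $\mathcal N$.

Let $j_0=i_2$ and $\nu=j_0(\kappa)$. Apply Lemma \ref{getu}(1) to $\gamma^+$ and move the result by $j_0$. We obtain an ultrapower map $j_1:N_2\to M$ defined in $N_2$, and a pair $z^*=(w^*,d^*)\in M$, such that:
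\begin{itemize}
\item $j_1$ has critical point $\nu$, and $\kappa_{w^*}=\nu$.
\item $\mu^*=\mu_{w^*}$ satisfies $j_0(\gamma^+)<\mu^*<j_1(\nu)$, and $M$ is closed under $\mu^*$-sequences in $N_2$.
\item $j_0(u)(0)$ is the ultrafilter derived from $z^*$ by $j_1$.
\end{itemize}
Let $j=j_1\circ j_0$ and $\sigma=j_1[j_0(\gamma)]$. Then $j[\gamma]\subseteq\sigma\in j(P_\kappa\gamma)$. Let
\[
z=j_1(z_2)=((j[\kappa^+],u,\kappa^{+3},1),d_2).
\]
We apply Lemma \ref{factor} in $M$ to the stem $\langle\emptyset\rangle\cat z\cat z^*$. It identifies a dense part of $j(\R)$ below this stem with $\R\times\mathbb B\times\mathbb C$, where
\[
\mathbb B=\R(v_{w^*},\kappa^{+3})\downarrow\langle d_2\rangle,\qquad
\mathbb C=\R(j(u),\mu^*)\downarrow\langle d^*\rangle .
\]

For $\dot g\in j_0(\mathcal N)$ let $\tau_{\dot g}$ name $j_1(\dot g)(\sigma)$, an ordinal less than $\nu$. Since $j_1\restriction j_0(\mathcal N)\in M$, these names form a set in $M$ of size less than $\mu^*$. Also $|\R\times\mathbb B|^M<\mu^*$. By Corollary \ref{reduce} there is a single $r\in\mathbb C$, with no nodes in its stem, which reduces all of them to $\R\times\mathbb B$-names.

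The poset $\Coll(\kappa^{+3},{<}\nu)$ is the same in $M$ and in $N_2$. Let $\mathcal H$ be the set of triples $(p,q,r')$ such that $p\in G$, the stem of $q\in\mathbb B$ is $\langle d\rangle$ for some $d\in K_2$, and $r'\le r$ has the same stem as $r$. This set is directed.

Let $p=(s,Q)\in G$ and $t\in Q$. By \eqref{repeat}, $j_0(t)\cat z_2\in j_0(Q)$. Since $j_0(Q)$ is open in $N_2$,
\[
\{y:j_0(t)\cat z_2\cat y\in j_0(Q)\}\in j_0(u)(0),
\]
and therefore $j(t)\cat z\cat z^*\in j(Q)$. This remains true when $d^*$ is strengthened to the collapse condition in the stem of $r$. By the last part of Lemma \ref{factor}, there are $q$ and $r'$ with $(p,q,r')\in\mathcal H$ and $(p,q,r')\le j(p)$. So $U=U(\mathcal H,\sigma)$ is a fine filter.

Let $\dot f\in\mathcal N$ name a function into $\eta<\kappa$. Then $\tau=\tau_{j_0(\dot f)}$ names $j(\dot f)(\sigma)$, which is less than $\eta$, and $r$ reduces $\tau$ to an $\R\times\mathbb B$-name. By Corollary \ref{reduce}, the set of $d$ such that some $q\in\mathbb B$ with stem $\langle d\rangle$ reduces this name to an $\R$-name is dense below $d_2$. This set is in $M\subseteq N_2$, so it meets $K_2$. Since $G$ is generic, some member of $\mathcal H$ decides $\tau$, and so $\dot f^G$ is constant on a set in $U$.

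It follows that $U$ is a fine $\kappa$-complete ultrafilter on $(P_\kappa\gamma)^V$ in $V[G]$. As $\gamma$ was arbitrarily large, $\kappa$ is strongly compact.
\end{proof}

\section{The main theorem}

\begin{theorem}\label{main}
Assume GCH and let $\kappa$ be supercompact. There is a set generic extension $W$ in which:
\begin{enumerate}
\item $\kappa$ is strongly compact, and is $\kappa^{+n}$-supercompact for every $n<\omega$.
\item $(\alpha^+)^{\HOD}<\alpha^+$ for every uncountable limit cardinal $\alpha\le\kappa$.
\end{enumerate}
If the ground model satisfies $V=\HOD$, then the HOD Hypothesis holds in $W$, and a singular cardinal $\alpha$ of $W$ satisfies $(\alpha^+)^{\HOD}=\alpha^+$ if and only if $\alpha>\kappa$.
\end{theorem}

\begin{proof}
Let $W=V[G]$ as in Section \ref{preserving}. Lemmas \ref{sc} and \ref{strc} give (1). If $\alpha\le\kappa$ is an uncountable limit cardinal of $W$, then Lemma \ref{cardinals} and Corollary \ref{hod} give
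\[
(\alpha^+)^{\HOD^W}\le(\alpha^+)^V<(\alpha^+)^W .
\]

Suppose that the ground model satisfies $V=\HOD$. By the theorem of Laver and Woodin \cite{laver}, $V$ is definable in $W$ from some set of ordinals $a$, so $V\subseteq\HOD_a^W\subseteq W$. By Vop\v{e}nka's theorem, $\HOD_a^W$ is a set generic extension of $\HOD^W$. So all these models agree on cardinals from some point on. In particular large successor cardinals of $W$ are not measurable in $\HOD^W$. The remaining claims now follow from Fact \ref{dichotomy} and (2).
\end{proof}

\begin{remark}
By Asper\'o and Friedman \cite{af}, one can force $V=\HOD$ while preserving GCH and all supercompact cardinals. So the full conclusion of Theorem \ref{main} is consistent relative to one supercompact cardinal.
\end{remark}

\begin{theorem}\label{optimal}
Let $\kappa$ be strongly compact. Each of the following implies that the HOD Hypothesis fails.
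\begin{enumerate}
\item $\kappa$ is $\kappa^{+\omega}$-supercompact, and $(\alpha^+)^{\HOD}<\alpha^+$ for every singular cardinal $\alpha<\kappa$.
\item $\alpha^+$ is strongly inaccessible in $\HOD$ for every singular cardinal $\alpha<\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
These are Lemmas \ref{limit1} and \ref{limit2}.
\end{proof}

If we no longer ask for strong compactness, then a further standard forcing deals with the successor cardinals.

\begin{theorem}\label{allcards}
Assume GCH and let $\kappa$ be supercompact. There is a generic extension in which $\kappa$ is $\kappa^{+n}$-supercompact for every $n<\omega$, and $(\alpha^+)^{\HOD}<\alpha^+$ for every infinite cardinal $\alpha<\kappa^{+\omega}$.
\end{theorem}

\begin{proof}
Work in the model $W$ of Theorem \ref{main}. Counting names shows that GCH holds there from $\kappa$ onwards. Let $\mathbb E$ be the reverse Easton iteration of length $\kappa^{+\omega}$ which forces with $\Coll(\alpha,\alpha^+)$ at each stage $\alpha$ that is $\omega$ or an infinite successor cardinal in $W^{\mathbb E_\alpha}$. Let $H$ be $\mathbb E$-generic. By Dobrinen and Friedman \cite{df}, such a definable iteration of homogeneous collapses is cone homogeneous, so $\HOD^{W[H]}\subseteq\HOD^W$.

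Let $\alpha<\kappa^{+\omega}$ be an infinite cardinal of $W[H]$. If $\alpha$ is an uncountable limit cardinal, then it is one in $W$, and Theorem \ref{main} applies. Otherwise $\alpha$ was already $\omega$ or a successor cardinal at stage $\alpha$, by the closure of the rest of the iteration. So $(\alpha^+)^W$ has been collapsed.

Supercompactness is preserved by Silver's argument. The non-trivial stages above $\kappa$ are $\kappa^+,\kappa^{+3},\dots$, as computed in $W$. Let $\gamma=\kappa^{+2m}$ with $m\ge1$, and let $j:W\to M$ be the ultrapower by a normal fine measure on $P_\kappa\gamma$. Then $\mathbb E_\gamma$ has a dense subset of size $\gamma$, and $j(\mathbb E_\gamma)$ is $\mathbb E_\gamma$ followed by a $\gamma^+$-directed closed iteration. The model $M[H_\gamma]$ is closed under $\gamma$-sequences in $W[H_\gamma]$, and $|j(\gamma^+)|=\gamma^+$. So in $W[H_\gamma]$ we may build a generic filter for the stages up to $j(\kappa)$, take a master condition below the image of $H\restriction[\kappa,\gamma)$, and build a generic filter below it. This lifts $j$, so $\kappa$ is $\gamma$-supercompact in $W[H_\gamma]$. The rest of $\mathbb E$ adds no subsets of $P_\kappa\gamma$, and $\gamma$ has cardinality $\kappa^{+m}$ in $W[H]$.
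\end{proof}

\begin{remark}
By the usual reflection arguments, the rank initial segment $W[H]_\kappa$ has proper classes of strong, Woodin and superstrong cardinals, and for each $n$ a proper class of cardinals $\alpha$ which are $\alpha^{+n}$-supercompact. So the main theorem of \cite{cfg} is compatible with all of these.
\end{remark}

The following problems remain.

\begin{itemize}
\item Is it consistent with the HOD Hypothesis that $\kappa$ is strongly compact and $(\alpha^+)^{\HOD}<\alpha^+$ for all infinite cardinals $\alpha<\kappa$, including the successor cardinals?
\item Can weak covering be made to fail everywhere below a strongly compact cardinal, starting only from a strongly compact cardinal?
\item Is it consistent, relative to large cardinals compatible with $V=\HOD$, that $\kappa$ is $\kappa^{+\omega}$-strongly compact and weak covering over HOD fails at $\kappa^{+\omega}$?
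\end{itemize}

\end{document}
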